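\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Regularization of measure data]{Regularization of measure data by the inhomogeneous Boltzmann equation without cutoff}
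\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatially inhomogeneous Boltzmann equation without cutoff on the torus of any dimension $d\ge2$, for hard, Maxwellian and moderately soft potentials with an angular singularity of order less than one. The initial condition is a large measure: a superposition of cold streams with H\"older densities and Lipschitz velocity fields, whose local velocity distribution is never carried by a line. We prove that it generates a local solution which is $C^\infty$ in all variables at positive times, is unique in a scale-invariant class, and depends continuously on the data. The solution is global when the datum is close to a homogeneous measure. The proof uses a norm built on Lipschitz graphs and a stability estimate for the initial layer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The Boltzmann equation}
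Let $d\ge2$. The distribution $f(t,x,v)$ of the particles of a gas in $\TT^d$ obeys
\begin{equation}\label{be}
\partial_tf+v\cdot\nabla_xf=Q(f,f).
\end{equation}
The collision operator acts on the velocity only. It is defined by
\begin{gather*}
\int Q(g,h)\psi\,dv=\iint g(dw)h(dv)\,|v-w|^\gamma\int_0^{\pi/2}\E[\psi(v')-\psi(v)]\,b(\theta)d\theta,\\
v'=v-\frac{1-\cos\theta}{2}(v-w)+\frac{\sin\theta}2|v-w|\,\bn,
\end{gather*}
where $\bn$ is uniformly distributed on the unit sphere of $(v-w)^\perp$.

\subsection*{Assumptions}
Our hypothesis on the cross section is
\begin{equation}\tag{\textbf{A}}
\nu\in(0,1),\qquad\gamma\in(-\nu,1],\qquad c\,\theta^{-1-\nu}\le b(\theta)\le C\theta^{-1-\nu}.
\end{equation}
In dimension $3$, a repulsive force in $1/r^s$ gives $\gamma=(s-5)/(s-1)$ and $\nu=2/(s-1)$, so every $s>3$ is covered.

The initial condition is a superposition of cold streams. For some finite measure $\fm$ on an index set, some $\alpha\in(0,1)$ and some $L$,
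\begin{equation}\tag{\textbf{I}}
\left\{\begin{array}{l}
f_0(x,dv)=\int\beta_\omega(x)\,\delta_{u_\omega(x)}(dv)\,\fm(d\omega),\\[2pt]
0\le\beta_\omega\le1,\quad[\beta_\omega]_{C^\alpha}\le L,\quad\Lip u_\omega\le L,\\[2pt]
\fm_k:=\int(1+\sup|u_\omega|)^k\,\fm(d\omega)<\infty\ \text{ for all }k\ge0,\\[2pt]
\text{there is no $x$ such that $f_0(x,\cdot)$ is carried by a line.}
\end{array}\right.
\end{equation}
Set $\br v=(1+|v|^2)^{1/2}$ and $|\mu|_k=\int\br v^k|\mu|(dv)$. We call a measure $\mu\ge0$ on $\rr^d$ \emph{$K$-admissible} if
$$|\mu|_2\le K\quad\text{and}\quad\int\big(1\land\operatorname{dist}(w,\mathsf L)^2\big)\mu(dw)\ge1/K\ \text{ for every line }\mathsf L .$$
By compactness, (\textbf{I}) implies that all the $f_0(x,\cdot)$ are $K$-admissible for one $K$. We refer to $\alpha,L,K,(\fm_k)$ as the \emph{constants of $f_0$}. Here are three examples.

\noindent$\bullet$ Three beams $\sum_{j=1}^3\beta_j(x)\delta_{u_j(x)}$, with positive H\"older densities and Lipschitz velocities that are nowhere aligned.

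\noindent$\bullet$ $\beta(x,v)\mu(dv)$, where $\mu$ has all moments and is not carried by a line, and $\beta>0$ is bounded and uniformly H\"older in $x$.

\noindent$\bullet$ Any nonnegative function with positive mass density and $\int\br v^k\|f_0(\cdot,v)\|_{C^\alpha}dv<\infty$ for all $k$.

\subsection*{Streams and regular solutions}
For a Lipschitz map $u:\TT^d\to\rr^d$, the \emph{stream} $[u]$ is the measure $dx\,\delta_{u(x)}(dv)$. We fix $p=8d(2+1/\nu)$ and define the \emph{stream norms} of a function or measure $g$ on $\TT^d\times\rr^d$ by
$$\|g\|_k=\inf\Big\{\int(1+\Lip u)^p\,\Theta(du)\ :\ \br v^k|g|\le\int[u]\,\Theta(du)\Big\},$$
the infimum being over nonnegative measures $\Theta$ on Lipschitz maps. Using constant maps for the upper bound, we see that
\begin{equation}\label{sand}
\sup_x|g(x,\cdot)|_k\le\|g\|_k\le\int\br v^k\sup_x|g(x,v)|\,dv .
\end{equation}
The scales of the problem at time $t$, and the corresponding derivatives, are
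$$r_t=t^{1/\nu},\qquad R_t=t^{1+1/\nu},\qquad D=D_t=(R_t\nabla_x,r_t\nabla_v).$$
Let $\cS$ be the Schwartz space of $\TT^d\times\rr^d$, and $\mathbf d$ the bounded Lipschitz distance between finite measures on $\rr^d$.

\begin{defi}\label{def}
A \emph{regular solution} on $(0,T]$ issued from $f_0$ is a nonnegative $f\in C((0,T],\cS)$ that solves \eqref{be} and satisfies, for all $k$ and some $A>0$,
$$\sup_{0<t\le T}\big(\|f(t)\|_k+\|Df(t)\|_k\big)<\infty,\qquad\sup_x\mathbf d\big(f(t,x,\cdot),f_0(x,\cdot)\big)=O(t^A).$$
\end{defi}

By the equation, such a solution is also $C^\infty$ in time. A solution in $C([0,T],\cS)$ is regular.

\subsection*{Main results}

\begin{thm}\label{main}
Assume {\rm(\textbf{A})} and {\rm(\textbf{I})}. There is $T>0$, depending on $f_0$ only through its constants, with the following properties.

(i) There is a regular solution $f$ on $(0,T]$ issued from $f_0$. For all $i,j,k\ge0$,
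$$\sup_x\int\br v^k|\nabla_x^i\nabla_v^jf(t,x,v)|\,dv\le\|\nabla_x^i\nabla_v^jf(t)\|_k\le C_{i,j,k}\,t^{-i(1+1/\nu)-j/\nu}.$$
In particular $\sup_{x,v}f(t,x,v)\le Ct^{-d/\nu}$.

(ii) It is the only regular solution issued from $f_0$.

(iii) If $f_0^n$ satisfy {\rm(\textbf{I})} with the same constants and tend weakly to $f_0$, then the associated solutions tend to $f$ in $\cS$, locally uniformly on $(0,T]$.
\end{thm}

\begin{thm}\label{glob}
Assume {\rm(\textbf{A})}. Let $\mu\ge0$ be a measure on $\rr^d$ which has all moments and is not carried by a line. Let $f_0^n$ satisfy {\rm(\textbf{I})} with the same constants and tend weakly to $dx\,\mu(dv)$. For $n$ large, the solution issued from $f_0^n$ is smooth on $(0,\infty)$, and converges in $\cS$ to a Maxwellian as $t\to\infty$.
\end{thm}

\subsection*{Discussion about the results}
Regularization of measures has so far been a theorem about \emph{homogeneous} gases. Graham--M\'el\'eard \cite{gm} obtained it for Kac's model. Bally--Fournier \cite{bf} treated true hard potentials in dimension $2$, with $s>7$, and reached at best $H^r$ for $r<2$. Fournier \cite{f} proved that the entropy becomes finite in dimension $3$. Full smoothing of non-Dirac measures is due to Morimoto--Yang \cite{my} for Maxwell molecules and to Morimoto--Wang--Yang \cite{mwy} for hard potentials. In that setting the conservation laws control the coefficients of the equation for free.

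For inhomogeneous gases there is no such control, and the existence theories that we know all start from functions. Renormalized solutions \cite{av} require a finite entropy. Large classical solutions were built from Sobolev data in \cite{amuxy}; see \cite{hjl} for soft potentials and \cite{llx} for hard ones. Henderson--Snelson--Tarfulea \cite{hst} reached bounded measurable data for $\gamma\le0$, with uniqueness when $\gamma<0$ and the data are H\"older continuous without vacuum. Chen--Nguyen--Yang \cite{cny} allow unbounded data for very soft potentials, provided they are small perturbations of a Maxwellian. Qi \cite{q} studies singular data for hard spheres, where no smoothing takes place. To our knowledge, Theorem \ref{main} is the first existence or smoothing result for \eqref{be} with inhomogeneous data that are singular measures.

Imbert--Silvestre \cite{is} proved $C^\infty$ estimates \emph{assuming} bounds on the mass, energy and entropy densities. Fern\'andez-Real, Ros-Oton and Weidner \cite{frw} replaced the entropy bound, for hard potentials, by moment bounds and the condition that $f$ is not concentrated on a line. We make this last assumption at time $0$ only, and we \emph{prove} the macroscopic bounds for a short time. Theorem \ref{main} does not use \cite{is,frw}. Theorem \ref{glob} follows from it by the argument of Silvestre--Snelson \cite{ss}; weakly inhomogeneous data with cutoff go back to \cite{aep}.

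The result has limits. We exclude vacuum and collinear data, such as exactly two beams, although the homogeneous theory only excludes a single Dirac mass. We need $\nu<1$ and all moments. Uniqueness is proved among regular solutions, not among all weak solutions.

\subsection*{Discussion about the method}
The coefficients of \eqref{be} are controlled by the $L^\infty_xL^1_v$ norm, which free transport does not preserve. The space $L^1_vL^\infty_x$ is preserved, but does not contain a beam with non-constant velocity. The stream norm lies between them. It is suited to the equation because transport maps a stream to a stream, and two colliding streams produce a mixture of streams.

We approximate $f$ by an explicit initial layer $F$, in which each particle follows a L\'evy process with frozen coefficients. The main difficulty is that the linearized term $Q(g,F)$ has size $C\|g\|/t$, with $C$ not small, so that Gronwall's lemma cannot be applied from $t=0$. We show that a spatial frequency $\xi$ is amplified only while $R_t|\xi|$ is close to $1$. Before that period, collisions hardly affect the velocity averages at this frequency. After it, the frequency is damped. The amplification is therefore smaller than any power of $1/t$ (Proposition \ref{lin}).

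Several tools are borrowed. Freezing along characteristics and separating small from large jumps are classical; see \cite{hwz,cny} for kinetic equations. The coupling in Lemma \ref{freeze} is Tanaka's \cite{t}. Section \ref{reg} adapts the one-step approximation of Fournier--Printems \cite{fp}, see also \cite{dr,f}. Lemma \ref{L1} is in the line of \cite{a,dm}.

\subsection*{Plan of the paper}
Section \ref{norm} contains the estimates in the stream norm. The initial layer is built in Section \ref{layer}, and its stability is proved in Section \ref{stab}. Section \ref{reg} bounds the high derivatives of a solution. The theorems are proved in Section \ref{concl}. Some $L^1$ estimates and the local theory for smooth data are left to an appendix.

\subsection*{Notation}
Decreasing $\alpha$, we assume $\alpha\le\nu\land(\gamma+\nu)$. We put
$$\kappa=\frac{\alpha\nu}{10d},\qquad\cV=\partial_t+v\cdot\nabla_x,\qquad\cT_sg(x,v)=g(x-sv,v).$$
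For $z=(x,v)$ we write $z^s=(x+sv,v)$. The symbol $D^j$ stands for any derivative of order $j$, and $\|\cdot\|_{L^1}$ is the norm of $L^1(\TT^d\times\rr^d)$. Our weak norm is
$$|\mu|_*=\sup\Big\{\Big|\int\psi\,d\mu\Big|:\ \|\br\cdot^{-2}\psi\|_{C^\alpha}\le1\Big\}\le|\mu|_2 .$$
On measures with bounded third moments, $\mathbf d\le C|\cdot|_*\le C\mathbf d^{A}$ for some $A>0$. By (\textbf{I}), $|f_0(x)-f_0(x')|_*\le C|x-x'|^\alpha$.

A \emph{kernel of scale} $(\Lambda,\rho)\in(0,1]^2$ is a function $(\Lambda\rho)^{-d}\varphi_0(x/\Lambda,v/\rho)$, with $\varphi_0$ in a fixed bounded set of Schwartz functions on $\rr^{2d}$. The letters $\e$ and $N$ denote arbitrarily small and arbitrarily large positive numbers. Constants $C,c$ depend on $d,b,\gamma,\nu$, on the constants of $f_0$, on the bounds assumed in each statement, and on the indices $j,k,n,\e,N$ in use.

\section{Estimates in the stream norm}\label{norm}

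The norm $\|g\|_k$ is monotone in $|g|$ and satisfies Minkowski's inequality. As $\|\cdot\|_0$ is translation invariant, convolution by a kernel is bounded for every $\|\cdot\|_k$. We now examine the effect of collisions and of transport.

\subsection{Collisions}
Put $a=\tan(\theta/2)\in(0,1]$. The map $v-w\mapsto v'-w$ is a dilation by $\cos(\theta/2)$ followed by a uniformly random deflection of angle $\theta/2$. This deflection is reversible for the Lebesgue measure. So the image of $H(v)dv$ under $v\mapsto v'$ has the density
\begin{equation}\label{image}
\cos^{-d}(\theta/2)\,\E\,H(v+a|v-w|\bn).
\end{equation}
This gives the well-known representation (compare \cite{advw,s})
\begin{equation}\label{carl}
Q(g,h)(v)=\int g(dw)\int[h(v+y)-h(v)]\,\pi_{v-w}(dy)+Q^0(g,h)(v).
\end{equation}
Here $Q^0(g,h)=c_b\,(g*|\cdot|^\gamma)h$ with $c_b\in(0,\infty)$, and $\pi_\xi$ is the symmetric measure obtained as the image of $|\xi|^\gamma\cos^{-d-\gamma}(\theta/2)\,b(\theta)d\theta\,d\bn$ under $y=a|\xi|\bn$. By (\textbf{A}),
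\begin{equation}\label{up}
\int(1\land|y|/\rho)\,\pi_\xi(dy)\le C|\xi|^{\gamma+\nu}\rho^{-\nu}.
\end{equation}
Fix an even $\chi\in C^\infty(\rr^d,[0,1])$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. For $\ell\le1$, set $\pi[\mu,v_0]=\int\pi_{v_0-w}\,\mu(dw)$ and
$$\cA_\ell[\mu,v_0]h(v)=\int[h(v+y)-h(v)]\chi(y/\ell)\,\pi[\mu,v_0](dy).$$
We split $Q=Q^\flat_\ell+Q^\sharp_\ell+Q^0$, where $Q^\flat_\ell(g,h)(v)=\cA_\ell[g,v]h(v)$ contains the small jumps and $Q^\sharp_\ell$ the large ones.

\begin{lem}\label{bil}
For $0<\rho\le\ell\le1$ and $k\ge0$,
\begin{align}
\|Q^\sharp_\ell(g,h)\|_k&\le C\ell^{-\nu}\|g\|_{k+2}\|h\|_{k+2},\label{b1}\\
\|Q^\flat_\ell(g,h)\|_k&\le C\rho^{-\nu}\|g\|_2\big(\|h\|_{k+2}+\rho\|\nabla_vh\|_{k+2}\big),\label{b2}\\
\|Q^0(g,h)\|_k&\le C\rho^{\alpha-\nu}\big(\|g\|_2+\rho\|\nabla_vg\|_2\big)\|h\|_{k+2}.\label{b3}
\end{align}
One may also write $Q(g,h)=J_0+\rho\operatorname{div}_vJ_1$ with
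\begin{equation}\label{b4}
\|J_0\|_k+\|J_1\|_k\le C\rho^{-\nu}\|g\|_{k+2}\|h\|_{k+2}.
\end{equation}
For functions of $v$ alone, \eqref{b1} and \eqref{b2} hold with $|\cdot|_k$ in place of $\|\cdot\|_k$, and
\begin{equation}\label{b5}
|Q^0(g,h)|_k\le C\rho^{\alpha-\nu}|g|_2\big(|h|_{k+2}+\rho|\nabla h|_{k+2}\big).
\end{equation}
\end{lem}

\begin{proof}
{\it Step 1.} For a unit vector $\bfe$, let $\bfe^\perp$ be its projection on $\xi^\perp$, and let
$$\Gamma_\bfe(\xi)=|\xi|\,\bfe^\perp/(|\bfe^\perp|\lor\tfrac12).$$
This map is $1$-homogeneous and Lipschitz, uniformly in $\bfe$. Let $\bfe$ be uniform on the sphere. The event $|\bfe^\perp|\ge1/2$ has a fixed positive probability, and conditionally on it $\Gamma_\bfe(\xi)$ has the law of $|\xi|\bn$. Thus, if $v$ and $w$ lie on two streams $[u]$ and $[u_*]$ and $\lambda\in[0,1]$, the law of $v+\lambda(v'-v)$ is dominated by $C\,\E[\tilde u]$, where
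$$\tilde u=u-\lambda\tfrac{1-\cos\theta}2(u-u_*)+\lambda\tfrac{\sin\theta}2\Gamma_\bfe(u-u_*).$$
We have $1+\Lip\tilde u\le C(1+\Lip u)(1+\Lip u_*)$. By bilinearity, the image of $|g|(x,dw)|h|(x,dv)$ under $v+\lambda(v'-v)$ has norm at most $C\|g\|_0\|h\|_0$. By \eqref{image}, the same bound holds for $\int|g|(x,dw)\,\E|h|(x,v+a|v-w|\bn)$, for all $a\in[0,1]$.

{\it Step 2.} Let $\gamma_-=(-\gamma)\lor0<\nu$ and $\varpi(s)=s\land s^{\gamma_-}$. Then
$$|\xi|^\gamma(1\land a|\xi|/\rho)\le\br\xi^2\varpi(a/\rho),\qquad\int_0^\infty\varpi(a/\rho)\,a^{-1-\nu}da=C\rho^{-\nu}.$$
For $y=a|v-w|\bn$, we have $|v-w|\le|v+y-w|$ and $|v|^2\le|v+y|^2+|w|^2$. Hence $\br v^k\br{v-w}^2\le C\br{v+y}^{k+2}\br w^{k+2}$, and $\br w^2$ suffices when $|y|\le2$. With Step 1, this proves \eqref{b1}. It also proves \eqref{b2}, since
$$|h(v+y)-h(v)|\le(1\land|y|/\rho)\Big(|h(v)|+|h(v+y)|+\rho\int_0^1|\nabla h(v+\lambda y)|d\lambda\Big).$$
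For \eqref{b4} we use the weak form of $Q$. The collisions with $|v'-v|>\rho$ give $J_0$. The others give $J_1$, through $\psi(v')-\psi(v)=(v'-v)\cdot\int_0^1\nabla\psi(v+\lambda(v'-v))d\lambda$. The two norms agree on functions of $v$ alone.

{\it Step 3.} The bounds on $Q^0$ are clear if $\gamma\ge0$. If $\gamma<0$, they follow from $|\xi|^\gamma\le\rho^{\alpha-\nu}(1+\rho/|\xi|)$ and Hardy's inequality $\int|v-w|^{-1}|h|dv\le C\int|\nabla h|$.
\end{proof}

In particular, with $\rho=\ell=r_t$,
\begin{equation}\label{b6}
\|Q(g,h)\|_k\le Ct^{-1}\big(\|g\|_{k+2}+\|Dg\|_{k+2}\big)\big(\|h\|_{k+2}+\|Dh\|_{k+2}\big).
\end{equation}
The small jumps see their first argument only through the weak norm. To state this, let $h^\star(v)=\sup_{|y|\le2\ell}(|h|+\rho|\nabla_vh|)(v+y)$. The Sobolev inequality on balls of radius $\rho$ shows that, if $\rho\le\ell$,
\begin{equation}\label{star}
\|h^\star\|_k\le C(\ell/\rho)^d\sum_{j\le d+1}\rho^j\|\nabla_v^jh\|_k .
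\end{equation}

\begin{lem}\label{freeze}
For all $\rho,\ell\in(0,1]$ and all signed measures $\mu,\mu'$,
$$\big|\cA_\ell[\mu,v_0]h-\cA_\ell[\mu',v_0']h\big|\le C\rho^{-\nu}\br{v_0}^2\br{v_0'}^2\big(|\mu-\mu'|_*+|\mu'|_2|v_0-v_0'|^\alpha\big)h^\star .$$
\end{lem}

\begin{proof}
Fix $v$ and let $\psi(y)=\chi(y/\ell)[h(v+y)-h(v)]/h^\star(v)$. Then $\psi(0)=0$, $|\psi|\le2$ and $\Lip\psi\le C/\rho$. It suffices to show that $\Psi(\xi)=\rho^\nu\int\psi\,d\pi_\xi$ satisfies
$$|\Psi(\xi)|\le C|\xi|^{\gamma+\nu},\qquad|\Psi(\xi)-\Psi(\xi')|\le C(|\xi|+|\xi'|)^{\gamma+\nu-\alpha}|\xi-\xi'|^\alpha .$$
The first bound is \eqref{up}, and it implies the second when $|\xi-\xi'|\ge|\xi|/2$. Otherwise, couple $\bn$ and $\bn'$ by the rotation of smallest angle that sends $\xi/|\xi|$ to $\xi'/|\xi'|$. Then $||\xi|\bn-|\xi'|\bn'|\le C|\xi-\xi'|$, and the difference is at most
$$C|\xi|^\gamma\rho^\nu\int_0^1(1\land a|\xi-\xi'|/\rho)\,a^{-1-\nu}da+C\big||\xi|^\gamma-|\xi'|^\gamma\big||\xi|^\nu\le C|\xi|^\gamma|\xi-\xi'|^\nu.\qedhere$$
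\end{proof}

\subsection{Transport}
Given a small $\delta>0$, we cut $\TT^d\times\rr^d$ into cubes $\cC_i$ with centers $(x_i,v_i)$ and common side $\lambda\in[\delta^{1/2},2\delta^{1/2}]$. The next lemma allows a different convolution on each cube.

\begin{lem}\label{glue}
Let $0\le s\le\delta$. Let $\mu_i$ be nonnegative measures of mass at most $1$ on $\{Z\in\rr^{2d}:|Z|\le\delta^{3/4}\}$, and let $\Pi g=\sum_i\one_{\cC_i}\,\mu_i*\cT_sg$.

(i) If $\Lip u\le\delta^{-1/8}$, then $\|\Pi[u]\|_0\le C(1+\Lip u)^p$.

(ii) If $\varphi$ is a kernel of scale $(\Lambda,\rho)$ with $2\Lambda\ge\delta^{2+1/\nu}$, then $\||\varphi|*\Pi g\|_k\le C\|g\|_k$. This applies in particular to $\Pi=\cT_s$.

(iii) If moreover $s\rho\le2\Lambda$, then $\|\varphi*\cT_sQ(g,h)\|_2\le C\rho^{-\nu}\|g\|_4\|h\|_4$.
\end{lem}

\begin{proof}
(i) Since $s\Lip u\le1/2$, we have $\cT_s[u]\le2^d[\bar u]$ with $\Lip\bar u\le2\Lip u$. Split the indices into a bounded number of classes, in each of which the dilated cubes $5\cC_i$ are disjoint, and consider one class. Let $\chi_i$ be $C/\lambda$-Lipschitz, equal to $1$ on $3\cC_i$ and supported in $5\cC_i$. Take independent variables $(X_i,Y_i)$ with laws $\mu_i$, completed by an atom at $0$, and set
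$$(\Xi,\Upsilon)(x)=\sum_i\chi_i(x,\bar u(x))(X_i,Y_i),\qquad\tilde u(x)=\bar u(x-\Xi(x))+\Upsilon(x).$$
The Lipschitz constant of $(\Xi,\Upsilon)$ is at most $C\delta^{3/4-1/2-1/8}\le1$, so $\Lip\tilde u\le2\Lip\bar u+1$. If $(x,\bar u(x-X_i)+Y_i)\in\cC_i$, then $(x,\bar u(x))\in3\cC_i$, and therefore $\tilde u(x)=\bar u(x-X_i)+Y_i$. Hence $\sum_i\one_{\cC_i}\mu_i*[\bar u]\le\E[\tilde u]$.

(ii) The weights pass through $\Pi$ and $\varphi$, so we may take $k=0$ and $g=[u]$. By (i), only the case $\Lip u>\delta^{-1/8}$ remains. The mass of $\Pi[u]$ is bounded. So \eqref{sand} gives $\||\varphi|*\Pi[u]\|_0\le C\Lambda^{-d}\le C\delta^{-p/8}\le C(\Lip u)^p$.

(iii) Combine (ii), \eqref{b4} and the identity $\cT_s\nabla_v=(\nabla_v+s\nabla_x)\cT_s$.
\end{proof}

\subsection{Tame families}
We call a family $g(t)\in\cS$ \emph{tame} if there is $M_0$ such that $\|D^jg(t)\|_k\le C_{j,k}t^{-M_0}$ for all $j,k$. By Sobolev embedding, one gets the same notion with weighted $L^1$ or $L^\infty$ norms. If $g$ and $h$ are tame, so is $Q(g,h)$, by \eqref{b6} and Leibniz' rule. Families depending on a parameter will always be tame uniformly in that parameter.

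\begin{lem}\label{tame}
Let $g$ be tame. Then $\|D^jg(t)\|_k\le Ct^{-\e}\|g(t)\|_0+Ct^N$. If $\varphi$ is a kernel of scale $(\Lambda,\rho)$ with $\Lambda\le t^\e R_t$, $\rho\le t^\e r_t$, and $\hat\varphi_0=1$ near $0$, then $\|g-\varphi*g\|_k\le Ct^N$. The same holds for a convolution in $x$ alone.
\end{lem}

\begin{proof}
Taylor's formula gives $\|D^j(g-\varphi*g)\|_k\le Ct^{n\e}\|D^{j+n}g\|_k$ for all $n$, whence the last two claims. For the first one, take the scale $(t^\e R_t,t^\e r_t)$. Then $\|D^j\varphi*g\|_0\le Ct^{-j\e}\|g\|_0$. Conclude with $\|h\|_k\le t^{-k\e}\|h\|_0+t^{n\e}\|h\|_{k+n}$.
\end{proof}

\section{The initial layer}\label{layer}

The purpose of this section is to construct an approximate solution.

\begin{prop}\label{prof}
There are $T_0>0$ and a nonnegative $F\in C^1((0,T_0],\cS)$ such that, for all $j,k$:

(i) $\|D^jF(t)\|_k\le C$;

(ii) $\|R_t\nabla_xD^jF(t)\|_k\le Ct^{3\alpha/4}$;

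(iii) $\sup_x|F(t,x)-f_0(x)|_*\le Ct^{3\alpha/4}$;

(iv) the error $E=Q(F,F)-\cV F$ is tame, and $\|E(t)\|_2\le Ct^{\kappa-1}$.
\end{prop}

We first study the frozen dynamics. Let $\tau\le1$ and $v_0\in\rr^d$. For $s\le\tau$, let $\mu_s$ be $K$-admissible and let $\ell_s\in[r_s,1]$ be nondecreasing. Consider the pure jump process $Y$ with independent increments and intensity $\chi(y/\ell_s)\pi[\mu_s,v_0](dy)ds$. Let $P_\tau$ be the law of $(\int_0^\tau Y_sds,Y_\tau)$. Since the intensity is symmetric, $P_s(z-z_0^s)$ solves
$$\cV P=\cA_{\ell_s}[\mu_s,v_0]P$$
and starts from the Dirac mass at $z_0$. We write $\ell=\ell_\tau$ and
$$\zeta=\ell/r_\tau,\qquad W(X,Y)=\br{(X/(\tau\ell),Y/\ell)},\qquad\Phi_n=(\tau\ell^2)^{-d}W^{-n}.$$
The letter $M$ denotes a constant times a power of $\br{v_0}$, or of $\br{v_0}\br{v_0'}$ when two kernels are compared.

\begin{lem}\label{ker}
The law $P_\tau$ has a Schwartz density. For all $j,n$, with $D=D_\tau$,
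\begin{equation}\label{k1}
\int W^n|D^jP_\tau|\le M,\qquad|D^jP_\tau|\le M\zeta^{2d}\Phi_n .
\end{equation}
If $P'_\tau$ is associated with $(\mu_s',v_0')$ and the same $\ell_s$, then
\begin{equation}\label{k2}
|D^j(P_\tau-P'_\tau)|\le M\zeta^{2d}\Big(\sup_s|\mu_s-\mu'_s|_*+|v_0-v_0'|^\alpha\Big)\Phi_n .
\end{equation}
\end{lem}

\begin{proof}
Let $\mu$ be $K$-admissible and $|\bfe|=1$. The points $w$ with $|w|\le C$ that lie at distance at least $c$ from the line $v_0+\rr\bfe$ have $\mu$-mass at least $c$. For these points, $\xi=v_0-w$ satisfies $c\le|\xi|\le C\br{v_0}$ and $|\xi|^2\E(\bfe\cdot\bn)^2\ge c$. With \eqref{up}, we obtain for $\rho\le1$
\begin{equation}\label{ell}
\int_{|y|\le\rho}(\bfe\cdot y)^2\pi[\mu,v_0](dy)\ge\frac{\rho^{2-\nu}}M,\qquad\int(1\land|y|/\rho)\,\pi[\mu,v_0](dy)\le M\rho^{-\nu}.
\end{equation}

Write $P_\tau=P^{\le}*P^{>}$, according to whether the jumps are smaller or larger than $r_\tau$. In the variables $(X/R_\tau,Y/r_\tau)$, the Fourier transform of $P^\le$ is
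$$\exp\Big(-\int_0^1\psi_s(\xi_2+(1-s)\xi_1)\,ds\Big),\qquad\psi_s\ge0 .$$
By \eqref{ell}, every derivative of $\psi_s$ of positive order is bounded by $M$, and $\psi_s(\xi)\ge(|\xi|^\nu-C)/M$ for $s\ge1/2$. Moreover $\int_{1/2}^1|\xi_2+(1-s)\xi_1|^\nu ds\ge c(|\xi_1|+|\xi_2|)^\nu$. So, in these variables, each Schwartz seminorm of $P^\le$ is bounded by $M$. The law $P^>$ is compound Poisson, with at most $M$ jumps on average, each of size at most $2\ell$. Hence $\int W^ndP^>\le M$, and \eqref{k1} follows.

Now interpolate linearly between the two intensities. This preserves \eqref{ell}, so the resulting laws $P^\lambda$ satisfy \eqref{k1}. By the Fourier formula, $\partial_\lambda P^\lambda(X,Y)$ is the integral over $s\le\tau$ of $\cA_{\ell_s}[\mu'_s,v_0']-\cA_{\ell_s}[\mu_s,v_0]$, applied at $y=0$ to $y\mapsto P^\lambda(X-(\tau-s)y,Y-y)$. Lemma \ref{freeze} with $\rho=r_\tau$ gives \eqref{k2}.
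\end{proof}

\begin{proof}[Proof of Proposition \ref{prof}]
We take $\ell_t=t^{(1-\kappa)/\nu}$, so that
$$\ell_t^{-\nu}=t^{\kappa-1},\qquad\zeta=t^{-\kappa/\nu},\qquad\zeta^{2d}=t^{-\alpha/5},\qquad\zeta^{2d+1}\le t^{-\alpha/4}.$$
Let $P^{z_0}_t$ be the law associated with $\mu_s=f_0(x_0)$ and $v_0$. Extending the data periodically, we define
$$F(t,z)=\int\fm(d\omega)\int_{\rr^d}\beta_\omega(x_0)P^{z_0}_t(z-z_0^t)\,dx_0,\qquad z_0=(x_0,u_\omega(x_0)).$$
In this proof $M$ is a constant times a power of $1+\sup|u_\omega|$; it is $\fm$-integrable.

{\it Step 1.} For $t$ small, let $\bar x$ solve $\bar x+tu_\omega(\bar x)=x$, and let $\bar u_\omega(x)=u_\omega(\bar x)$. This map is $2L$-Lipschitz. We call \emph{remainder} any function bounded, for every $n$, by
$$\int\fm(d\omega)\,M\ell^{-d}\br{(v-\bar u_\omega(x))/\ell}^{-n}.$$
This is a mixture of translates of the streams $[\bar u_\omega]$, so a remainder is bounded in every norm $\|\cdot\|_k$.

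Use $X=x-x_0-tu_\omega(x_0)$ as integration variable. The Jacobian is $1+O(t)$, and $|x_0-\bar x|\le2|X|\le2t\ell W$. We replace $x_0$ by $\bar x$ in the density $\beta_\omega$, in the frozen parameters, and in the velocity argument of $P$. By Lemma \ref{ker}, the error in the integrand of $D^jF$ is at most $M\zeta^{2d}(t+|X|^\alpha+|X|/r_t)\Phi_{n+1}\le Mt^{3\alpha/4}\Phi_n$. Hence
\begin{equation}\label{expand}
D^jF(t,z)=\int\fm(d\omega)\,\beta_\omega(\bar x)\,q^j_{\omega,x}(v-\bar u_\omega(x))+t^{3\alpha/4}\times\text{remainder},
\end{equation}
where $q^j_{\omega,x}(Y)=\int D^jP_t^{(\bar x,\bar u_\omega(x))}(X,Y)\,dX$.

{\it Step 2.} If $D^j$ contains a derivative in $x$, then $q^j=0$, which proves (ii). Next, $q^0$ is a probability density with $\int\br Y^2|Y|^\alpha q^0\le M\ell^\alpha$, and $|\bar x-x|\le Mt$. This proves (iii).

For (i), use the cubes of Lemma \ref{glue} with $\delta=t$. On $\cC_i$, we replace $q^j_{\omega,x}$ by $q^j_{\omega,x_i}\one_{\{|Y|\le t^{3/4}\}}$. By Lemma \ref{ker} the error is a remainder, since $\zeta^{2d}(t^{\alpha/2}+\ell t^{-3/4})\le C$. The new kernels have $L^1$ norm at most $M$ by \eqref{k1}. Lemma \ref{glue}-(i), applied to $[\bar u_\omega]$ with $s=0$, gives (i).

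{\it Step 3.} We get $\cV F$ by applying $\cA_\ell[f_0(x_0),v_0]$ to $P^{z_0}_t$ under the integral that defines $F$. By Lemmas \ref{freeze} and \ref{ker} it is tame, and so is $E$. We get $Q^\flat_\ell(F,F)$ by applying $\cA_\ell[F(t,x),v]$ instead. By (iii),
$$|F(t,x)-f_0(x_0)|_*+|v-v_0|^\alpha\le Mt^{3\alpha/4}W .$$
Lemma \ref{freeze} with $\rho=r_t$ shows that $Q^\flat_\ell(F,F)-\cV F$ is $t^{\alpha/2-1}$ times a remainder. Finally $\|Q^\sharp_\ell(F,F)\|_2\le Ct^{\kappa-1}$ and $\|Q^0(F,F)\|_2\le Ct^{\alpha-1}$, by (i) and Lemma \ref{bil}.
\end{proof}

\section{Linear stability of the initial layer}\label{stab}

The following estimate is the heart of the paper. It says that the linearized equation does not produce a power of $t$ lower than the one imposed by its source.

\begin{prop}\label{lin}
Let $g,H$ be tame on $(0,T_*]\subset(0,T_0]$, with
$$\cV g=Q(F,g)+Q(g,F)+H .$$
Assume that $\|g(t)\|_2\le Ct^A$ and $\|H(t)\|_2\le Ct^{A'-1}$ for some $A,A'>0$. Then $\|g(t)\|_2\le Ct^{A'-\e}$, with a constant independent of $T_*$.
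\end{prop}

We estimate $g$ at a small time $\delta$ by working on the interval $[t_0,\delta]$, where $t_0=\delta^{1+\kappa}$. Throughout this section $\ell=\delta^{(1-\kappa)/\nu}$, and we omit this index. For $s\in[t_0,\delta]$,
\begin{equation}\label{loss}
r_s\le\ell,\qquad(\ell/r_s)^d\le\delta^{-\alpha/5},\qquad\ell^{-\nu}=\delta^{\kappa-1}.
\end{equation}
We begin with the equation without the term $Q(g,F)$.

\begin{lem}\label{win}
There is $C_0$, depending only on $d$ and $\nu$, with the following property. If $e,H$ are tame on $[t_0,\delta]$ and $\cV e=Q(F,e)+H$, then for $\delta$ small enough and $t\in[t_0,\delta]$,
$$\|e(t)\|_2\le C_0\Big(\|e(t_0)\|_2+\int_{t_0}^t\|H(s)\|_2\,ds\Big)+C\delta^N .$$
\end{lem}

\begin{proof}
By tameness, the part of $e$ outside the cubes $\cC_i$ with $|v_i|\le\delta^{-\e}$ has norm $O(\delta^N)$. On each of these cubes we freeze the operator. Let $\cA_i=\cA_\ell[f_0(x_i),v_i]$, and let $P^i_\tau$ be the corresponding law. Duhamel's formula reads
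$$e(t)=P^i_{t-t_0}*\cT_{t-t_0}e(t_0)+\int_{t_0}^tP^i_{t-s}*\cT_{t-s}\big[H+(Q^\sharp+Q^0)(F,e)+Q^\flat(F,e)-\cA_ie\big]ds .$$
We use it on $\cC_i$ only. By \eqref{k1}, the mass of $P^i_\tau$ outside the ball of radius $\delta^{3/4}$ is at most $M(\ell\delta^{-3/4})^n\le M\delta^{n/8}$. The functions to which it is applied are bounded by a fixed power of $1/\delta$. Choosing $n$ large and then $\e$ small, we may restrict $P^i_\tau$ to this ball, at the cost of $O(\delta^N)$.

The formula then involves only points at distance $O(\delta^{1/2})$ from $(x_i,v_i)$. At such points, Proposition \ref{prof}-(iii) and Lemma \ref{freeze} with $\rho=r_s$ give
$$|Q^\flat(F,e)-\cA_ie|\le C\delta^{\alpha/2-4\e}s^{-1}e^\star .$$
Consequently, with operators $\Pi_\tau$ as in Lemma \ref{glue} and up to an error of norm $O(\delta^N)$,
\begin{gather*}
|e(t)|\le\Pi_{t-t_0}|e(t_0)|+\int_{t_0}^t\Pi_{t-s}(|H|+H_1)\,ds,\\
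H_1=|(Q^\sharp+Q^0)(F,e)|+C\delta^{\alpha/2-4\e}s^{-1}e^\star .
\end{gather*}
By Lemma \ref{tame}, $|e|\le|\varphi|*|e|$ up to $O(\delta^N)$, for a kernel $\varphi$ of scale $(\delta^{2+1/\nu},\delta^{2+1/\nu})$. So Lemma \ref{glue}-(ii) applies. By \eqref{b1}, \eqref{b3}, \eqref{star}, \eqref{loss} and Lemma \ref{tame},
$$\int_{t_0}^t\|H_1\|_2\,ds\le C\delta^{\kappa/2}\sup_{[t_0,t]}\|e\|_2+C\delta^N .$$
This term is absorbed after taking the supremum in time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Let $B=\min\{A',A+\kappa,A(1+\kappa)\}$. We show that $\|g(\delta)\|_2\le C\delta^{B-\e}$ for small $\delta$. Repeating this finitely many times proves the proposition.

{\it Step 1: frequency cutoff.} Let $\sigma\in(0,\kappa)$, to be chosen at the end, and let $\Lambda=\delta^\sigma R_\delta$. Take $\eta$ on $\rr^d$ with $\hat\eta$ smooth, equal to $1$ on the unit ball and supported in the ball of radius $2$. Set $\eta_\Lambda=\Lambda^{-d}\eta(\cdot/\Lambda)$ and $e=\eta_\Lambda*_xg$. Then $e$ is tame, $e=\eta_{\Lambda/2}*_xe$, and by Lemma \ref{tame}
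\begin{equation}\label{high}
\|g(\delta)-e(\delta)\|_2\le C\delta^N .
\end{equation}
Denoting by $F^y,g^y$ the translates in $x$, we have $\cV e=Q(F,e)+Q(e,F)+H'$, where
$$H'=\eta_\Lambda*_xH+\int\eta_\Lambda(y)\big[Q(F^y-F,g^y)+Q(g^y,F^y-F)\big]dy .$$
By Proposition \ref{prof}-(ii), $\|D^j(F^y-F)\|_k\le C\delta^{3\alpha/4}|y|/R_s$ at time $s$, and $\Lambda/R_s\le\delta^{-\alpha/10}$. Using \eqref{b6} and Lemma \ref{tame}, we get
\begin{equation}\label{data}
\|e(t_0)\|_2+\int_{t_0}^\delta\|H'\|_2\,ds\le C\delta^B .
\end{equation}

{\it Step 2: the critical term.} By \eqref{b1}, \eqref{b3} and Lemma \ref{tame}, $\int_{t_0}^\delta\|(Q^\sharp+Q^0)(e,F)\|_2\,ds\le C\delta^{A+\kappa-\e}$. Lemma \ref{win} thus gives
\begin{equation}\label{volt}
\|e(t)\|_2\le C\delta^{B-\e}+C_0\int_{t_0}^t\|Q^\flat(e,F)\|_2\,ds .
\end{equation}
By \eqref{b2} with $\rho=r_s$ and Proposition \ref{prof}-(i), for any $h$,
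\begin{equation}\label{crit}
\|Q^\flat(h,F(s))\|_2\le C_1s^{-1}\|h\|_2 .
\end{equation}
The constant $C_1$ depends on $F$ but not on $\sigma$.

{\it Step 3: no amplification before $t_1=\delta^{1+\sigma}$.} Let $\cE=\sup_{[t_0,t_1]}\|e\|_2$, $\rho=r_\delta$ and $\bar e=\eta_\rho*_ve$. Then $\bar e=\varphi*e$ for a kernel $\varphi$ of scale $(\Lambda/2,\rho)$, and $t_1\rho=\Lambda$. We apply $\varphi*$ to
$$e(t)=\cT_{t-t_0}e(t_0)+\int_{t_0}^t\cT_{t-s}\big[Q(F,e)+Q(e,F)+H'\big]ds .$$
Since $t_1\rho^{-\nu}=\delta^\sigma$, Lemma \ref{glue}-(ii),(iii), \eqref{data} and Lemma \ref{tame} yield, for $t\le t_1$,
$$\|\bar e(t)\|_2\le C\delta^B+C\delta^\sigma\sup_{[t_0,t_1]}\|e\|_4\le C\delta^B+C\delta^{\sigma/2}\cE .$$
On the other hand, $|e-\bar e|_*\le C\rho^\alpha|e|_2\le C\delta^\alpha\cE$ at every $x$. By Lemma \ref{freeze} with $\mu'=0$, \eqref{star} and \eqref{loss},
$$\|Q^\flat(e-\bar e,F(s))\|_2\le Cs^{-1}\delta^{4\alpha/5}\cE .$$
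Using \eqref{crit} for $\bar e$, we conclude that
$$\int_{t_0}^{t_1}\|Q^\flat(e,F)\|_2\,ds\le C\log(1/\delta)\big(\delta^B+\delta^{\sigma/2}\cE\big).$$
Inserting this in \eqref{volt} gives $\cE\le C\delta^{B-\e}$ for small $\delta$. The last integral then obeys the same bound.

{\it Step 4: the period of amplification.} For $t\in[t_1,\delta]$, Step 3 together with \eqref{volt} and \eqref{crit} gives
$$\|e(t)\|_2\le C\delta^{B-\e}+C_0C_1\int_{t_1}^t\|e(s)\|_2\frac{ds}s .$$
By Gronwall's lemma, $\|e(\delta)\|_2\le C\delta^{B-\e-C_0C_1\sigma}$. We choose $\sigma\le\e/(C_0C_1)$ and recall \eqref{high}.
\end{proof}

\section{A regularization estimate}\label{reg}

To use Proposition \ref{lin}, we must know that the solution is tame. We show here that one scaled derivative controls all the others.

\begin{prop}\label{smooth}
Let $\delta\le1$ and $D=D_\delta$. Let $f\in C([\delta/2,\delta],\cS)$ be nonnegative and solve $\cV f=Q(f,f)+G$. Assume that, on this interval, every $f(t,x,\cdot)$ is $K$-admissible and
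$$\sup_x|Df|_2\le K,\qquad\|\br v^kf\|_{L^1}\le K_k,\qquad\delta\|D^jG\|_{L^1}\le K_j\quad\text{for all }j,k.$$
Then $\|\br v^kD^jf(\delta)\|_{L^1}\le C_{j,k}$ for all $j,k$, with constants independent of $\delta$.
\end{prop}

\begin{proof}
Let $(\Delta_j)_{j\ge0}$ be a Littlewood--Paley decomposition in the variables $(x/R_\delta,v/r_\delta)$. Fix $m\ge1$, let $\sigma_1=\nu/(2+2\nu)$ and $\sigma=\kappa\sigma_1$, and set
$$\cN(t)=1+\sup_j2^{j(m+\sigma)}\|\Delta_jf(t)\|_{L^1}.$$
By Lemma \ref{prod} it suffices to bound $\cN(\delta)$.

{\it Step 1.} The function $h=D^mf$ solves $\cV h=Q(f,h)+H$. The source $H$ consists of $D^mG$, of terms $\delta^{-1}D^mf$ coming from the transport, and of terms $Q(D^if,D^{m-i}f)$ with $1\le i\le m$. By Lemma \ref{prod}, for each $k$ there is $\vartheta<1$ such that
\begin{equation}\label{sub}
\delta\|H\|_{L^1}+\|\br v^kh\|_{L^1}\le C\cN^\vartheta .
\end{equation}

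{\it Step 2.} Let $\delta/2\le t_-<t\le\delta$ and $\tau=t-t_-$. For $s\le\tau$, let $P^{z_0}_s$ be the law of Section \ref{layer} associated with $v_0$ and
$$\mu_s=f(t_-+s,x_0+sv_0,\cdot),\qquad\ell_s=\zeta_sr_s,\qquad\zeta_s=(\delta/s)^{\kappa/\nu}.$$
We compare $h(t_-+s)$ with $\tilde h(s,z)=\int h(t_-,z_0)P^{z_0}_s(z-z_0^s)\,dz_0$.

First, $\tilde h(s)\to h(t_-)$ in $L^1$ as $s\to0$. Indeed, fix $z$ and treat the positive and negative parts of $h(t_-)$ separately. By Lemma \ref{ker}, replacing $h(t_-,z_0)P^{z_0}_s$ by $h(t_-,z)P^z_s$ costs $O(\zeta_s^{2d}(s+\ell_s)^\alpha)$, which tends to $0$. So the convergence holds pointwise. Mass is preserved, and Scheff\'e's lemma applies.

Next, write $P=P^{z_0}_s(z-z_0^s)$ and $(X,Y)=z-z_0^s$. We have
$$|f(t_-+s,x)-\mu_s|_*+|Y|^\alpha\le C|X|/R_\delta+|Y|^\alpha\le C\zeta_s(s/\delta)^\alpha W .$$
By Lemmas \ref{freeze} and \ref{ker}, $\|Q^\flat_{\ell_s}(f,P)-\cV P\|_{L^1}\le Ms^{-1}\zeta_s^{2d+1}(s/\delta)^\alpha$. By \eqref{b1} and \eqref{b5}, $\|(Q^\sharp_{\ell_s}+Q^0)(f,P)\|_{L^1}\le M(\ell_s^{-\nu}+s^{\alpha-1})$. Altogether,
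$$\|Q(f,P)-\cV P\|_{L^1}\le Ms^{-1}(s/\delta)^\kappa .$$
The operator $Q(f,\cdot)$ is dissipative in $L^1$ by Lemma \ref{L1}-(i). Hence, for some $k$,
$$\|h(t)-\tilde h(\tau)\|_{L^1}\le C(\tau/\delta)^\kappa\|\br v^kh(t_-)\|_{L^1}+\int_{t_-}^t\|H\|_{L^1}\,ds .$$
Finally \eqref{k1} gives, for $j\ge1$,
$$\|\Delta_j\tilde h(\tau)\|_{L^1}\le C2^{-j}(\delta/\tau)^{1+1/\nu}\|\br v^kh(t_-)\|_{L^1}.$$

{\it Step 3.} Given $\delta/2\le t'<t\le\delta$ and $j\ge1$, we use Step 2 with $\tau=(t-t')2^{-j\sigma_1}$. With \eqref{sub}, this yields
$$\cN(t)\le C\Big(\frac\delta{t-t'}\Big)^{1+1/\nu}\sup_{[t',t]}\cN^\vartheta .$$
Let $S_n$ be the supremum of $\cN$ over $[(1+2^{-n})\delta/2,\delta]$. This sequence is bounded, since $f$ is continuous with values in $\cS$, and $S_n\le C2^{n(1+1/\nu)}S_{n+1}^\vartheta$. Iterating gives $\cN(\delta)=S_0\le C$.
\end{proof}

\section{Conclusion}\label{concl}

\begin{proof}[Proof of Theorem \ref{main}-(i)]
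Let $0<\varepsilon<T\le T_0$. We set $f^\varepsilon=F$ on $(0,\varepsilon]$. After time $\varepsilon$, we let $f^\varepsilon$ be the maximal solution of \eqref{be} issued from $F(\varepsilon)$, given by Lemma \ref{loc}. Then $g=f^\varepsilon-F$ satisfies
\begin{gather*}
\cV f^\varepsilon=Q(f^\varepsilon,f^\varepsilon)-\one_{\{t<\varepsilon\}}E,\\
\cV g=Q(F,g)+Q(g,F)+Q(g,g)+\one_{\{t>\varepsilon\}}E .
\end{gather*}
Consider any $T_*\le T$, within the lifespan of $f^\varepsilon$, such that
\begin{equation}\label{boot}
\|g(t)\|_2+\|Dg(t)\|_2\le t^{\kappa/2}\quad\text{on }(0,T_*].
\end{equation}
By continuity, some $T_*>\varepsilon$ has this property. The constants below depend neither on $\varepsilon$ nor on $T_*$.

If $T$ is small, \eqref{boot} and Proposition \ref{prof} show that $f^\varepsilon(t,x,\cdot)$ is $2K$-admissible and that $|Df^\varepsilon|_2\le C$. Lemma \ref{L1}-(iii) bounds all the moments of $f^\varepsilon$. By Proposition \ref{prof}-(iv) and Lemma \ref{tame}, $t\|D^jE\|_{L^1}\le C$. So Proposition \ref{smooth} applies for every $\delta\le T_*$, and $g$ is tame.

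By \eqref{b6} and Lemma \ref{tame}, $\|Q(g,g)\|_2\le Ct^{\kappa-\e-1}$. Proposition \ref{lin} and Lemma \ref{tame} now give
\begin{equation}\label{better}
\|D^jg(t)\|_k\le C_{j,k}\,t^{3\kappa/4}\quad\text{on }(0,T_*].
\end{equation}
For $T$ small enough, this improves \eqref{boot} by a factor $2$. It also keeps $f^\varepsilon$ bounded in $\cS$ on $[\varepsilon,T_*]$, so that the solution can be continued. Hence $f^\varepsilon$ exists on $(0,T]$ and satisfies \eqref{better} there.

On compact subsets of $(0,T]$, the $f^\varepsilon$ are bounded in $\cS$, and so are their time derivatives. A subsequence converges as $\varepsilon\to0$ to a solution $f\ge0$, and $f-F$ satisfies \eqref{better}. With Proposition \ref{prof}-(i),(iii), this proves that $f$ is regular and obeys the stated bounds. The $L^\infty$ bound follows from $W^{d,1}(\rr^d)\subset L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(ii),(iii)]
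Let $f$ be any regular solution, and let $g=f-F$. For small times, $f(t,x,\cdot)$ is $2K$-admissible, so that $f$ is tame by Proposition \ref{smooth}.

{\it Step 1.} Suppose that $h_1,h_2$ are tame and bounded in $\|\cdot\|_0$, and that $\sup_x|h_1|_*\le Ct^A$ for some $A\in(0,1]$. Then
\begin{equation}\label{weak}
\|Q(h_1,h_2)\|_2\le Ct^{A_1-1}\quad\text{for some }A_1>0 .
\end{equation}
Indeed, split $Q$ at $\ell=t^{-A/(2d)}r_t$. Use Lemma \ref{freeze} and \eqref{star} for $Q^\flat_\ell$, use \eqref{b1} and \eqref{b3} for the two other parts, and control derivatives and weights by Lemma \ref{tame}.

{\it Step 2.} We show that $\|g(\delta)\|_2=O(\delta^{A_2})$ for some $A_2>0$. Let $t_0=\delta^{1+\kappa}$, and let $\varphi$ be a compactly supported probability kernel of scale $(\Lambda,\rho)=\delta^\kappa(R_\delta,r_\delta)$. For $y=(y_1,y_2)$, the Galilean translation
$$g^y(t,x,v)=g(t,x-y_1-(t-\delta)y_2,v-y_2)$$
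commutes with $\cV$ and $Q$. Set $e=\int\varphi(y)g^y\,dy$. Since $\|Dg\|_2\le C$, we have $\|e(\delta)-g(\delta)\|_2\le C\delta^\kappa$.

From $\cV g=Q(F,g)+Q(g,f)+E$ we deduce that $\cV e=Q(F,e)+H$, with
$$H=\int\varphi(y)\big[Q(F^y-F,g^y)+Q(g,f)^y+E^y\big]dy .$$
By Proposition \ref{prof}-(iii), $|F^y-F|_*\le Ct^{\alpha/2}$ on $[t_0,\delta]$, and $|g|_*$ is bounded by a positive power of $t$. So \eqref{weak} bounds $\int_{t_0}^\delta\|H\|_2\,ds$ by a positive power of $\delta$.

It remains to estimate $e(t_0)=\tilde\varphi*g(t_0)$, where $\tilde\varphi$ is another kernel of scale $(\Lambda,\rho)$. As $g(s)\to0$ weakly when $s\to0$,
$$e(t_0)=\int_0^{t_0}\tilde\varphi*\cT_{t_0-s}\big[Q(f,f)-Q(F,F)+E\big]ds .$$
Lemma \ref{glue}-(ii),(iii) gives $\|e(t_0)\|_2\le C(t_0\rho^{-\nu}+t_0^\kappa)\le C\delta^{\kappa(1-\nu)}$. We conclude by Lemma \ref{win}.

{\it Step 3.} Let $\tilde f$ be a second regular solution, and $h=f-\tilde f$. Step 2 applies to both solutions, with a common $A_2$. Moreover
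$$\cV h=Q(F,h)+Q(h,F)+Q(f-F,h)+Q(h,\tilde f-F).$$
If $\|h\|_2=O(t^A)$ with $A>0$, the last two terms are $O(t^{A+A_2-\e-1})$. Proposition \ref{lin} then gives $\|h\|_2=O(t^{A+A_2/2})$. By induction, $\|h\|_2=O(t^N)$ for every $N$.

We also have $\cV h=Q(\bar f,h)+Q(h,\bar f)$, with $\bar f=(f+\tilde f)/2\ge0$. Lemma \ref{L1}-(ii) with $\rho=r_t$ gives
$$\frac d{dt}\|\br v^2h\|_{L^1}\le\frac Ct\|\br v^2h\|_{L^1}.$$
So $t^{-C}\|\br v^2h\|_{L^1}$ is nonincreasing and tends to $0$ as $t\to0$. This proves (ii).

{\it Step 4.} In the setting of (iii), the maps $x\mapsto f_0^n(x)$ are equicontinuous for $\mathbf d$, hence converge uniformly to $f_0$. All the bounds of (i) are uniform in $n$, including the rate at which the datum is attained. So the solutions are relatively compact, and any limit point is a regular solution issued from $f_0$. By (ii), it is $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glob}]
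We use the following consequence of \cite[Theorem 1.2]{is}, \cite{ims} and \cite[Theorem 2]{dv}, which holds for $\gamma+\nu\in[0,2]$; see \cite[Section 2]{ss}. Let $f\ge0$ be an $\cS$-valued solution on $[t_1,t_2)$ such that, for all $t$ and $x$,
\begin{equation}\label{hydro}
1/H\le\int f\,dv\le H,\qquad\int|v|^2f\,dv\le H,\qquad\int f\log f\,dv\le H .
\end{equation}
Let $\mathsf M$ be the Maxwellian with the same total mass, momentum and energy. Then each seminorm of $f(t)-\mathsf M$ in $\cS$ is at most $C/(t-t_1)$ for $t\ge t_1+\tau$. The constant depends only on the seminorm, on $\tau>0$, on $H$, and on the quantities $\sup\br v^kf(t_1)$.

The solution $\bar f$ issued from $dx\,\mu(dv)$ does not depend on $x$, by uniqueness. By the conservation laws and the $H$-theorem, it satisfies \eqref{hydro} after time $T$, with a constant that we call $H/2$. By the quoted result and Lemma \ref{loc}, it is global and converges to a Maxwellian, which satisfies the same bounds.

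By Theorem \ref{main}-(iii), $f^n(T)\to\bar f(T)$ in $\cS$, and the associated Maxwellians converge too. Hence there is $T'>T$ such that, for all large $n$, the validity of \eqref{hydro} for $f^n$ on $[T,t]$, with $t\ge T'$, implies \eqref{hydro} at time $t$ with the constant $3H/4$. By Lemma \ref{loc}, for $n$ large, $f^n$ exists on $[T,T']$ and is close enough to $\bar f$ to satisfy \eqref{hydro} there. By continuity, \eqref{hydro} holds during the whole lifespan of $f^n$. So $f^n$ stays bounded in $\cS$, is global, and converges to a Maxwellian.
\end{proof}

\section{Appendix}

\subsection*{Estimates in $L^1$}

\begin{lem}\label{L1}
Let $g$ and $h\ge0$ be Schwartz functions of $v$, and let $\rho\le1$. Then

(i) $\int\sgn(g)\,Q(h,g)\,dv\le0$;

(ii) $\int\sgn(g)[Q(h,g)+Q(g,h)]\br v^2dv\le C\rho^{-\nu}(|h|_4+\rho|\nabla h|_4)|g|_2$;

(iii) $\int Q(h,h)|v|^kdv\le C_k|h|_2|h|_k$ for all integers $k\ge2$.
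\end{lem}

\begin{proof}
By \eqref{carl}, $\sgn(g)Q(h,g)\le Q(h,|g|)$, whose integral vanishes. This is (i). Next,
$$|Q(g,h)|\le Q(|g|,h)+2\int|g(w)|\,Q(\delta_w,h)_-\,dw .$$
By conservation of mass and energy, $\int[Q(h,|g|)+Q(|g|,h)]\br v^2dv=0$. Moreover
$$Q(\delta_w,h)_-(v)\le|Q^\flat_\rho(\delta_w,h)(v)|+h(v)\,\pi_{v-w}(|y|>\rho).$$
So (ii) follows from \eqref{b2} and \eqref{up}.

For (iii), let $w'=v+w-v'$. Expanding $|v'|^2$ and using $|v-w||\bn\cdot w|\le|v||w|$, we find $|v'|\le\cos(\theta/2)|v|+\sin(\theta/2)|w|$, and symmetrically for $w'$. By the binomial formula,
$$|v'|^k+|w'|^k-|v|^k-|w|^k\le C\theta\big(|v|^{k-1}|w|+|v||w|^{k-1}\big).$$
When $|v-w|\le1$, the left side is also at most $C\theta|v-w|\br v^{k-1}$. As $-1<\gamma\le1$ and $\int\theta b(\theta)d\theta<\infty$, (iii) follows.
\end{proof}

\subsection*{Products}
We keep the notation $D=D_\delta$ and $\Delta_j$ of Section \ref{reg}.

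\begin{lem}\label{prod}
Let $s>1$, $f\in\cS$ and $\cN=1+\sup_j2^{js}\|\Delta_jf\|_{L^1}$. For each $k$ there is $\vartheta<1$ such that
\begin{align*}
\|\br v^kD^if\|_{L^1}&\le C\cN^\vartheta&&\text{if }i<s,\\
\delta\,\|\br v^2Q(D^if,D^{i'}f)\|_{L^1}&\le C\cN^\vartheta&&\text{if }1\le i<s\text{ and }i+i'\le s .
\end{align*}
The constants depend on $f$ only through one moment $\|\br v^nf\|_{L^1}$ and, in the second line, through $\sup_x(|f|_0+|Df|_0)$.
\end{lem}

\begin{proof}
Let $i\ge1$ be a real number, let $(i-1)/(s-1)<q\le1$, and let $\theta>0$ be small. At each $x$, $|\Delta_jf|_k\le|\Delta_jf|_0^{1-\theta}|\Delta_jf|_{k/\theta}^\theta$. Also $\sup_x|\Delta_jf|_0\le C2^{-j}$, a bound that is not needed if $q=1$. H\"older's inequality gives
$$\big\||\Delta_jf|_k\big\|_{L^{1/q}_x}\le C\,2^{-j(1-q)}\,(2^{-js}\cN)^{q-\theta}.$$
For $\theta$ small we have $1-q+s(q-\theta)>i$, whence
\begin{equation}\label{gn}
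\sum_j2^{ji}\big\||\Delta_jf|_k\big\|_{L^{1/q}_x}\le C\cN^{q-\theta}.
\end{equation}
The case $q=1$ gives the first claim. For the second, Lemma \ref{bil} with $\rho=\ell=2^{-j}r_\delta$ shows that
$$\delta|Q(g,h)|_2\le C|g|_4\sum_j2^{j\nu}\big(|\Delta_jh|_4+2^{-j}|D\Delta_jh|_4\big).$$
We use H\"older's inequality in $x$, Bernstein's inequality, and \eqref{gn} with the orders $i$ and $(i'+\nu)\lor1$. Since $(i-1)+(i'+\nu-1)_+<s-1$, the two exponents $q$ can be chosen with sum $1$.
\end{proof}

\subsection*{Smooth initial data}

\begin{lem}\label{loc}
Every nonnegative datum in $\cS$ generates a unique maximal nonnegative solution $f\in C([0,T_{\max}),\cS)$ of \eqref{be}. The lifespan is bounded below in terms of one seminorm of the datum. If nonnegative data converge in $\cS$, the solutions converge in $C([0,T'],\cS)$ for every $T'$ smaller than the lifespan of the limit.
\end{lem}

\begin{proof}
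Uniqueness follows from Lemma \ref{L1}-(ii). For existence, replace $|\xi|^\gamma$ by $|\xi|^\gamma\land n$ and $b$ by $b\one_{\{\theta>1/n\}}$. The operator then commutes with translations and satisfies $|Q(g,h)|_k\le C_{n,k}(|g|_k|h|_0+|g|_0|h|_k)$. The usual Picard iteration gives a nonnegative solution in $\cS$, which persists as long as its $W^{2d,1}$ norm is bounded.

By \eqref{image}, the truncated operator has the form \eqref{carl}, with nonnegative coefficients bounded by a constant times the original ones. So Lemmas \ref{bil}, \ref{L1} and \ref{prod} hold uniformly in $n$. For $m\ge2$, set
$$Y_m=\sum_{j\le m}\|\br v^2\nabla^jf\|_{L^1},\qquad m_k=\|\br v^kf\|_{L^1},\qquad U=\sup_x\big(|f|_4+|\nabla f|_4\big),$$
where $\nabla=\nabla_{x,v}$. Lemma \ref{L1}-(iii) gives $m_k'\le C_kUm_k$. Now differentiate the equation $j\le m$ times. We treat $Q(f,\nabla^jf)+Q(\nabla^jf,f)$ by Lemma \ref{L1}-(ii), and the other products by Lemma \ref{prod} with $\delta=1$ and $s=m$. We obtain
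$$Y_m'\le C_m(U,m_k)(1+Y_m)\quad\text{for some }k=k(m).$$
By Sobolev embedding and the first line of Lemma \ref{prod}, $U$ is bounded in terms of $Y_{d+2}$ and one moment. The estimates for these two quantities therefore close on an interval $[0,T_1]$ that depends on one seminorm of the datum. On this interval, all the $m_k$ and $Y_m$ are then bounded, and hence all the seminorms of $f$. We let $n\to\infty$ by compactness.

These bounds are uniform over bounded sets of data. Compactness and uniqueness give the continuity with respect to the datum on $[0,T_1]$, and then on $[0,T']$ in finitely many steps.
\end{proof}

\end{document}
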